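\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\eexample}{\hfill $\triangle$}

\begin{document}

\title[Pseudo-codewords of nonbinary LDPC codes]
      {Characterizations of pseudo-codewords \\ of nonbinary LDPC codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
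Koetter, Li, Vontobel and Walker proved that the pseudo-codewords of a
binary parity-check matrix are the integer points of its fundamental
cone which satisfy the parity checks. For every $q\ne7$ we decide
whether this remains true over $\F_q$: it does for $q\le5$ and it does
not for $q\ge8$. Over $\F_5$ and over the ring $\Z_4$ we give explicit
inequalities, which also determine the degrees of the covers that
realize a given pseudo-codeword. This proves the completeness of the
inequalities of Rosnes and Helmling over $\F_5$, and two of the three
open cases of a normality conjecture of Dinu and Vodi\v{c}ka. Over every
finite field, a fixed multiple of each integer point of the cone is a
pseudo-codeword, with a multiplier that depends only on the field.
\end{abstract}

\maketitle

\section{Introduction and Background}\label{section:overview}

An iterative decoder for a low-density parity-check (LDPC) code sees
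only the local structure of a Tanner graph. Codewords in finite covers
of that graph therefore compete with the transmitted word, and the
vectors which record them are called \emph{pseudo-codewords}. For
binary codes, Koetter, Li, Vontobel and Walker
\cite[Theorem~4.4]{KLVW} showed that two necessary conditions are also
sufficient: an integer vector is a pseudo-codeword exactly when it lies
in the \emph{fundamental cone} and satisfies the parity checks. We call
this statement the \emph{cone characterization}.

Pseudo-codewords over larger alphabets were studied by Flanagan,
Skachek, Byrne and Greferath \cite{FSBG}, and both conditions remain
necessary there. Skachek \cite{Skachek} obtained the cone
characterization over $\F_3$. Kositwattanarerk and Matthews \cite{KM}
gave necessary conditions over all prime fields, which are sufficient
over $\F_2$ and $\F_3$. Rosnes and Helmling \cite{RH} constructed
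$8\cdot5^{d-1}$ facet inequalities for a check of length $d$ over
$\F_5$. They conjectured that these, with the simplex constraints, form
a complete list, and they verified this for $d=3,4,5$.

The polytope of a single check also occurs in phylogenetics, as the
polytope of a group-based model on a claw tree. There one asks whether
it is \emph{normal}, a property which implies the cone
characterization. Normality in all lengths is known for $\Z_2$ and
$\Z_2\times\Z_2$ \cite{Vodicka} and for $\Z_3$ \cite{DV1}. Dinu and
Vodi\v{c}ka \cite{DV2} showed that it fails for every other nontrivial
abelian group except possibly $\Z_4$, $\Z_5$ and $\Z_7$. For these
three groups it was checked by computer in lengths $3$ and $4$, and they
conjectured it in all lengths \cite[Conjecture~5.5]{DV2}. A failure of
normality does not by itself refute the cone characterization, since a
vector may be realized in a cover of larger degree.

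We prove the following, without computer calculations.

\begin{itemize}
\item The cone characterization holds over $\F_5$ and over $\Z_4$, with
  explicit inequalities and with an exact criterion for realizability
  in a cover of given degree
  (Theorems~\ref{theorem:cone}, \ref{theorem:explicit}
  and~\ref{theorem:four}). This includes the completeness conjectured
  in \cite{RH} for $\F_5$, and the cases $\Z_4$ and $\Z_5$ of the
  conjecture in \cite{DV2}.
\item The cone characterization fails over $\F_q$ for every $q\ge8$,
  already for one check of length at most four
  (Theorem~\ref{theorem:failure}). Thus, for $q\ne7$, it holds if and
  only if $q\le5$.
\item For every $q$ there is an integer $N$, independent of the
  parity-check matrix, such that $N$ times any integer point of the
  fundamental cone is a pseudo-codeword
  (Theorem~\ref{theorem:multiple}).
\end{itemize}

We have not been able to decide the cone characterization over $\F_7$.

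Section~\ref{section:LDPC} translates the problem into one about
arranging group elements in rows with sum zero.
Section~\ref{section:gauges} finds the inequalities over $\F_5$, and
Section~\ref{section:liftings} contains the main technical result. We
apply it to codes in Section~\ref{section:cone} and adapt it to $\Z_4$
in Section~\ref{section:four}. Section~\ref{section:general} treats
arbitrary finite fields.

\section{Low-Density Parity-Check Codes}\label{section:LDPC}

Let $R$ be a finite field or the ring $\Z_4$, and let $H=(h_{ji})$ be a
matrix over $R$ with $n$ columns. We call its rows \emph{checks}. No
sparsity is assumed.

\begin{definition}
An \emph{$M$-cover} of $H$ is obtained by replacing each entry $h_{ji}$
by $h_{ji}$ times an $M\times M$ permutation matrix. A vector in its
null space has $M$ coordinates above each $i\in\{1,\dots,n\}$. For
$a\ne0$, let $p_{i,a}$ be the number of these which equal $a$. The
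vector $\vp=(p_{i,a})$ is an (unscaled) \emph{pseudo-codeword}, and we
say that it is \emph{realized} in the cover.
\end{definition}

\begin{definition}
For $\vc\in R^n$, let $\iota(\vc)$ be the vector whose $(i,a)$
coordinate, for $a\ne0$, is $1$ if $c_i=a$ and $0$ otherwise. Let $C_j$
be the set of words satisfying check $j$. The \emph{fundamental
polytope} and the \emph{fundamental cone} are
$$
\cQ(H)=\bigcap_j\operatorname{conv}\iota(C_j),\qquad
\cK(H)=\bigcap_j\operatorname{cone}\iota(C_j).
$$
An integer vector $\vp$ \emph{satisfies the parity checks} if
$\sum_{i,a}p_{i,a}h_{ji}a=0$ in $R$ for every $j$.
\end{definition}

Since $\iota(\mathbf0)=\mathbf0$, a vector $\vp$ lies in $\cK(H)$ if
and only if $\vp/M\in\cQ(H)$ for all large $M$. The next lemma is
standard; compare \cite{FSBG,Skachek}.

\begin{lemma}\label{lemma:local}
A vector $\vp$ is realized in an $M$-cover if and only if, for every
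$j$, it is a sum of $M$ elements of $\iota(C_j)$.
\end{lemma}

\begin{proof}
In a cover, the $M$ checks above $j$ read $M$ words of $C_j$, whose
coordinates outside the support of the check may be filled in to give
the sum $\vp$. Conversely, fix the $M$ symbols above each $i$ in
accordance with $\vp$. The $i$th coordinates of the $M$ given words of
$C_j$ are a rearrangement of these symbols. Use this rearrangement as
the permutation in position $(j,i)$.
\end{proof}

\begin{definition}
Let $G$ be a finite abelian group. A \emph{system} $x$ of \emph{height}
$M$ is a list of $d$ multisets of $M$ elements of $G$, called
\emph{columns}. We write $x_{i,g}$ for the multiplicity of $g$ in
column $i$. A \emph{row} is an element of $G^d$, regarded as a system
of height one, and it is \emph{good} if its entries sum to zero. We
call $x$
\begin{itemize}
\item \emph{balanced} if the sum of all its entries is zero;
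\item \emph{solvable} if it is a sum of $M$ good rows;
\item \emph{fractionally solvable} if it is a nonnegative real
  combination of good rows.
\end{itemize}
The group $G$ is \emph{normal} if every balanced, fractionally solvable
system is solvable.
\end{definition}

These properties are unchanged if we append a column of zeros, or
translate the columns by elements with sum zero.

\begin{example}\label{example:small}
Let $H=(1\ 1\ 1)$ over $\F_5$, and let
$p_{1,1}=p_{1,4}=p_{2,2}=p_{3,3}=1$, with all other coordinates zero.
To realize $\vp$ in a $2$-cover is to solve the system
$\{1,4\},\{2,0\},\{3,0\}$. This system is balanced, but it contains no
good row. \eexample
\end{example}

In this language the known positive results read as follows. The case
of $\Z_2$ follows from that of $\Z_2\times\Z_2$ by passing to a
subgroup.

\begin{theorem}[\cite{Vodicka}, {\cite[Theorem~2.3]{DV1}}]
\label{theorem:known}
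The groups $\Z_2$, $\Z_2\times\Z_2$ and $\Z_3$ are normal.
\end{theorem}

The \emph{type} of a row is the multiset $T$ of its nonzero entries,
and $T(a)$ is the multiplicity of $a$ in $T$. Suppose that the numbers
$x_{i,a}$, $a\ne0$, come from a nonnegative combination of rows. Let
$n_T$ be the total coefficient of the rows of type $T$, and let
$y_{i,a,T}$ be that of the rows of type $T$ having $a$ in column $i$.
Then
\begin{equation}\label{eq:types}
\sum_Ty_{i,a,T}=x_{i,a},\qquad
\sum_iy_{i,a,T}=T(a)n_T,\qquad
\sum_ay_{i,a,T}\le n_T .
\end{equation}

\begin{lemma}\label{lemma:koenig}
Every nonnegative integer solution of \eqref{eq:types} comes from a
collection of rows, $n_T$ of each type $T$.
\end{lemma}

\begin{proof}
Fix $T$ and join column $i$ to the value $a$ by $y_{i,a,T}$ edges.
Split $a$ into $T(a)$ vertices of degree $n_T$. The resulting bipartite
multigraph has degrees at most $n_T$, so K\H{o}nig's theorem divides it
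into $n_T$ matchings. Each matching covers all the value vertices and
so defines a row of type $T$.
\end{proof}

\section{Gauges}\label{section:gauges}

In this section and the next, $G=\F_5$. We use two weight functions $w$,
each with a constant $c$:
$$
\begin{array}{c|ccccc|c}
w&0&1&2&3&4&c\\ \hline
\alpha&0&1&2&3&4&4\\
\beta&0&6&2&3&4&6
\end{array}
$$
Both satisfy $w(g)\equiv g\pmod 5$ and $w(g+h)\le w(g)+w(h)$. They go
back to Gomory's corner polyhedra \cite{Gomory}, and they are the two
building block classes of \cite{RH} for $\F_5$.

\begin{definition}
A \emph{gauge} is a triple $F=(w,u,b)$ with $w\in\{\alpha,\beta\}$,
$u\in\F_5^*$, $b\in\F_5^d$ and $\sum_ib_i\equiv c\pmod5$. An entry $g$
in column $i$ has \emph{coordinate} $ug+b_i$ and \emph{weight}
$w(ug+b_i)$. The \emph{excess} of a system of height $M$ is
$$
e_F(x)=\frac15\Big(\sum_{i,g}w(ug+b_i)\,x_{i,g}-cM\Big).
$$
We call $x$ \emph{tight} if $e_F(x)=0$.
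\end{definition}

The excess is additive, and it is an integer for a balanced system. The
coordinates of a good row sum to $c$ modulo $5$, so its excess is
nonnegative by subadditivity. The nonzero weights in a tight good row
form one of the multisets
$$
4,\ 31,\ 22,\ 211,\ 1111\quad(w=\alpha),\qquad\qquad
6,\ 42,\ 33,\ 222\quad(w=\beta).
$$

\begin{proposition}\label{prop:facets}
A nonnegative real array $x$ with all column totals $M$ is a
nonnegative combination of good rows if and only if $e_F(x)\ge0$ for
every gauge $F$.
\end{proposition}

\begin{proof}
Only sufficiency needs proof. Appending a column of zeros preserves the
inequalities, because adding its $b_i$ to $b_1$ does not increase the
total weight. So let $d\ge3$, and let $P$ be the convex hull of the
good rows.

Suppose that $\sum_i\phi_i(v_i)$ is constant on good rows $v$. Varying
two entries, and adjusting a third, gives
$\phi_i(g+1)-\phi_i(g)=\phi_j(h+1)-\phi_j(h)$ for $i\ne j$ and all
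$g,h$. Hence each $\phi_i$ is constant, and $P$ has full dimension in
the product of $d$ simplices.

A facet of $P$ is spanned by the \emph{optimal} good rows, those
minimizing a cost $\sum_i\phi_i(v_i)$ with $\min\phi_i=0$ for all $i$.
If the least cost is zero, the facet lies in a hyperplane $x_{i,g}=0$.
Assume that the least cost is positive. It is enough to find one gauge
for which all optimal rows are tight.

Let $Z_i=\phi_i^{-1}(0)$. Call the entries in $Z_i$ \emph{free} and the
others \emph{costly}. A set of costly entries \emph{suffices} if free
entries in the other columns complete it to a good row. Then
\begin{equation}\label{eq:minimal}
\text{no proper subset of the costly entries of an optimal row suffices.}
\end{equation}

We may change coordinates by $g\mapsto ug+b_i$. Good rows then have sum
$t=\sum b_i$, and $t\notin\sum Z_i$. By the Cauchy--Davenport theorem,
$\sum(|Z_i|-1)\le3$. Every $Z_i$ is an arithmetic progression. If there
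is a common difference, arrange that $Z_i=\{0,\dots,z_i\}$, and put
$z=\sum z_i<t\le4$. The reflection $g\mapsto z_i-g$ changes $t=z+1$
into $t=4$, and for $z=0$ we can scale $t$ to $4$. This leaves only
$(z,t)=(1,3)$, which is equivalent to Case~2 below. If there is no
common difference, then $\{0,1,2\}+\{0,2\}=\F_5$ shows that we are in
Case~3. Call a column \emph{outer} if $Z_i=\{0\}$ and \emph{inner}
otherwise, and let $v$ be optimal.

\emph{Case 1: $Z_i=\{0,\dots,z_i\}$, $1\le z\le3$ and $t=4$.}
We show that the $\alpha$-weight of $v$ is less than $9$, so that it is
$4$. A set of outer entries suffices if its sum lies in
$W=\{4-z,\dots,4\}$. An outer entry which is not in $W$ is at most $2$,
so the integer partial sums of such entries cannot pass over $W$. By
\eqref{eq:minimal} there are two possibilities. In the first, all inner
entries are free and the outer weight is at most $4$, so $v$ has weight
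at most $4+z\le7$. In the second, the outer weight is at most $3-z$.
If at most one inner entry is costly, the weight is then at most
$(3-z)+4+z=7$. If two or more are costly, then $z\ge2$ and none of them
suffices alone, so each is at most $z_i+3-z$. The weight is then at
most $3+z(3-z)\le5$.

\emph{Case 2: $Z_1=\{1,4\}$, all other columns are outer, and $t=0$.}
By \eqref{eq:minimal}, the nonzero outer entries of $v$ have no
nonempty subset with sum $0$ and no proper subset with sum $\pm1$. So
there is at most one of them, or they are $2,2$ or $3,3$. All such rows
have weight $6$ for the gauge $(\beta,1,(1,0,\dots,0))$.

\emph{Case 3: $Z_1=\{1,4\}$, $Z_2=\{2,3\}$, all other columns are
outer, and $t=0$.}
Every nonzero outer entry suffices. So either $v$ has none, or it has
one and $v_1,v_2$ are free. For the gauge $(\alpha,1,(1,3,0,\dots,0))$
its weight is at most $8$, and hence is $4$.

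\emph{Case 4: all columns are outer and $t=4$.}
No nonempty set of nonzero entries of $v$ has sum zero. So $v$ has one
of the types $4$, $31$, $22$, $211$, $1111$, $333$. If no optimal row
has type $333$, all are tight for $\alpha$. Otherwise no optimal row
contains two $1$'s. Indeed, we could pair these with two of the $3$'s,
each in a different column from its partner, and obtain two good rows
whose total cost is less than twice the minimum. The remaining types
$4$, $31$, $22$, $333$ are tight for $\beta$ with $u=-1$.
\end{proof}

There are $8\cdot5^{d-1}$ gauges, so this proves the completeness
asserted in \cite[Conjecture~2]{RH}.

\begin{proposition}\label{prop:tight}
A fractionally solvable system which is tight for some gauge is
solvable.
\end{proposition}

\begin{proof}
Work in the coordinates of the gauge, name entries by their weights,
and let $I_a$ be the number of entries of weight $a$. All rows in a
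fractional solution are tight. They give a real solution of
\eqref{eq:types} with $\sum n_T=M$, and by Lemma~\ref{lemma:koenig} it
is enough to find an integer one. If the $n_T$ are integers and only
one value $a$ occurs in more than one type, then the unknowns
$y_{i,a,T}$ solve a transportation problem with integer capacities,
which has an integer solution.

For $\beta$ we have $n_6=I_6$, $n_{42}=I_4$, $n_{33}=I_3/2$ and
$n_{222}=(I_2-I_4)/3$. Their sum is an integer, so the last two are
integers. Only the value $2$ occurs in two types, and we are done.

For $\alpha$ we have $n_4=I_4$ and $n_{31}=I_3$. A row of type $22$ and
a row of type $1111$ can always be rearranged into two rows of type
$211$. So we may assume that $n_{22}=0$ or $n_{1111}=0$.

If $n_{22}=0$, then $n_{211}=I_2$, all $n_T$ are integers, and only the
value $1$ occurs in several types. If $n_{1111}=0$, then
$n_{22}+n_{211}=M-I_3-I_4$ and $2n_{22}+n_{211}=I_2$, so again all
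$n_T$ are integers. The unknowns are determined by $s_i=y_{i,1,211}$
and $t_i=y_{i,2,211}$. Apart from integer bounds on each variable, the
constraints are
$$
s_i+t_i\le n_{211},\qquad \sum_is_i=2n_{211},\qquad \sum_it_i=n_{211}.
$$
Their matrix is the incidence matrix of a bipartite graph. It is
totally unimodular, so there is an integer solution.
\end{proof}

\section{Liftings}\label{section:liftings}

We now show that fractional solutions over $\F_5$ can be replaced by
integer ones, and hence lifted to covers. Call a column \emph{nearly
constant} if some entry occurs at least $M-1$ times, and \emph{spread}
if its entries are distinct.

\begin{lemma}\label{lemma:small}
A balanced, fractionally solvable system is solvable if each of its
columns is nearly constant or spread.
\end{lemma}

\begin{proof}
The system contains a good row, which settles $M\le2$. Let $M\ge3$.

\emph{Two or more spread columns, $M\ge|G|-1$.}
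A theorem of M.~Hall \cite{Hall} states that if $|G|$ elements $t_k$ of
an abelian group $G$ have sum zero, then there are orderings $(a_k)$
and $(b_k)$ of $G$ with $a_k+b_k=t_k$. Arrange all but two of the
spread columns, and all the other columns, arbitrarily, and let $-t_k$
be the row sums. If $M=|G|$, Hall's theorem applies directly. If
$M=|G|-1$, adjoin $t_0=a+b$, where $a$ and $b$ are the elements missing
from the two columns. Replacing each $(a_k,b_k)$ by $(a_k+s,b_k-s)$, we
can make $a_0=a$, and then $b_0=b$.

\emph{Two or more spread columns, $M=3$.}
Suppose that $x$ is not solvable. After a good row is removed, at most
three columns are nonconstant, since otherwise the Cauchy--Davenport
theorem gives a second good row. Let $n_k$ columns of $x$ have exactly
$k$ distinct entries. Averaging over a fractional solution gives
$n_3+\frac23n_2\le3$. As $n_3\ge2$, at most three columns of $x$ are
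nonconstant.

Take three columns which include these, and regard their nine entries
as distinct objects. The fractional solution gives coefficients
$\mu_v$ on triples, covering each object exactly once. If $\mu_v>0$,
then $\sum_{v'}\mu_{v'}|v\cap v'|=3=\sum_{v'}\mu_{v'}$ and
$|v\cap v|=3$. So some $v'$ with $\mu_{v'}>0$ is disjoint from $v$.
These two good rows leave a third, a contradiction.

\emph{At most one spread column.}
Let column $1$ be the spread column or, if there is none, a new
constant column. Translate so that every other column has at most one
nonzero entry. Call these entries \emph{items}, and call the negatives
of the entries of column $1$ \emph{demands}. The demands are all equal
or all distinct, and they have the same sum as the items. We must meet
the demands by disjoint sets of items. The unused items then sum to
zero and can join any one of the sets. Subadditivity, applied to the
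rows of a fractional solution, gives
\begin{equation}\label{eq:demand}
\sum_{\text{items }g}w(ug)\ \ge\sum_{\text{demands }t}w(ut)
\qquad\text{for all $w$ and $u$.}
\end{equation}
Meeting a zero demand by the empty set, or a demand by an equal item,
preserves \eqref{eq:demand}. So we may assume that the sets $S$ and $T$
of values of the items and of the demands are disjoint subsets of
$G\setminus\{0\}$. We may also assume $T\ne\emptyset$, and then
$S\ne\emptyset$ by \eqref{eq:demand}. Let $I_a$ count the items equal
to $a$, and let $M$ count the remaining demands.

If $|S|=1$, scale to $S=\{1\}$. Then \eqref{eq:demand} for $\alpha$
says that there are enough items.

If $|T|=1$, scale to $T=\{4\}$. We use only the instances
$$
I_1+2I_2+3I_3\ge4M,\qquad 4I_1+3I_2+2I_3\ge6M
$$
of \eqref{eq:demand}. Meeting a demand by $31$ or by $22$ preserves
both, so assume that $I_2\le1$ and $I_1I_3=0$. If $I_3=0$, the first
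inequality lets us use $211$ and $1111$. If $I_1=0$, then
$3I_2+2I_3-6M$ is a nonnegative multiple of $5$, and it is odd when
$I_2=1$. Hence $I_3\ge3M$, and we use $333$.

Otherwise $|S|=|T|=2$ and $M=2$, so it is enough to meet one demand. Up
to scaling, $T$ is $\{1,2\}$ or $\{1,4\}$. In the first case we use
$3+4=2$. In the second, the items $2,3$ alone violate
\eqref{eq:demand} for $\beta$. So there is a third item, and we use
$2+2=4$ or $3+3=1$.
\end{proof}

The proof of the next theorem removes one good row and tests the facet
inequalities, whose slacks are constrained by a congruence. That idea
is used in \cite{Skachek,Vodicka,DV1}. Here the candidates for removal
are produced by splitting a column.

\begin{theorem}\label{theorem:five}
The group $\Z_5$ is normal.
\end{theorem}

\begin{proof}
Choose a counterexample $x$ of least height $M$ and, subject to that,
with the least value of
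$$
\Phi(x)=\sum_i\max\big(0,\ M-1-\max_gx_{i,g}\big).
$$
By Proposition~\ref{prop:tight}, $e_F(x)\ge1$ for every gauge $F$. By
Lemma~\ref{lemma:small}, some column $k$ is neither nearly constant nor
spread. Translate so that its most frequent entry is $0$. Then
$x_{k,0}\ge2$.

Replace one nonzero entry $g$ of column $k$ by $0$, and append the
column $\{g,0,\dots,0\}$. The new system is balanced. It is
fractionally solvable, since we may move $g$ to the new column in rows
of total coefficient one. It has smaller $\Phi$, so it has a solution.
In this solution, consider the row whose new entry is $g$, and let $h$
be its entry in column $k$. Then $h\ne0$, as $x$ is not solvable.
Replace $h$ by $g+h$, delete the new column, and call the resulting row
$r$. We now have $M$ good rows, and
\begin{equation}\label{eq:table}
\begin{gathered}
\text{$x$ is obtained from their sum by replacing}\\
\text{the entries $0$ and $g+h$ of column $k$ by $g$ and $h$.}
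\end{gathered}
\end{equation}
Besides $r$, there are $x_{k,0}+1\ge3$ rows with $0$ in column $k$. Fix
three of them and call them the \emph{candidates}. When $v$ is a
candidate, $v'$ and $v''$ denote the other two.

Let $\delta(v)$ be the multiset of nonzero differences $v_i-r_i$ with
$i\ne k$. Its sum is $g+h$. It has no subset with sum $g$. For
otherwise we could exchange those entries of $v$ and $r$, put $g$ and
$h$ in column $k$ of these rows, and solve $x$. Taking complements, it
has no subset with sum $h$ either. The Cauchy--Davenport theorem now
bounds $|\delta(v)|$ by $2$ if $g\ne h$ and by $3$ if $g=h$. Listing
the triples from $\{2g,3g,4g\}$ with sum $2g$, we get
\begin{equation}\label{eq:shapes}
|\delta(v)|\le2,\quad\text{or}\quad
g=h\ \text{ and }\ \delta(v)\in\big\{\{4g,4g,4g\},\ \{2g,2g,3g\}\big\}.
\end{equation}

For each candidate $v$, the system $x-v$ is balanced and not solvable.
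By minimality and Proposition~\ref{prop:facets}, some gauge $F=(w,u,b)$
has $e_F(x-v)<0$. Choose one, and say that it \emph{blocks} $v$.
Writing $e=e_F$, we have $e(v)\ge2$. Let $A$, $A_g$, $A_h$, $B$ be the
weights of $0$, $g$, $h$, $g+h$ in column $k$, and put
$$
D=\tfrac15(A+B-A_g-A_h),\qquad
\omega=\sum_{\gamma\in\delta(v)}w(u\gamma).
$$
Then \eqref{eq:table} and subadditivity give, respectively,
\begin{gather}
e(r)+e(v')+e(v'')\le D-1,\label{eq:others}\\
5\big(e(v)-e(r)\big)\le A-B+\omega.\label{eq:close}
\end{gather}
The integer $D$ is therefore $1$ or $2$. If $D=1$, then $r,v',v''$ are
tight and $A+B\ge5$. If $D=2$, then $w=\beta$ and $(A,B)$ is $(6,6)$,
$(6,4)$ or $(4,6)$.

By \eqref{eq:others}, $v$ differs from $v'$ and $v''$. Since every
candidate is blocked, the three candidates are distinct. Outside column
$k$, a tight candidate has weight $c-A$, and $r$ has weight $c-B$ if it
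is tight. In particular,
\begin{equation}\label{eq:distinct}
\text{if $v'$ and $v''$ are both tight, then $A<c$.}
\end{equation}

\begin{claim}\label{claim:two}
Every candidate $v$ has $|\delta(v)|\ge2$.
\end{claim}

\begin{proof}
Otherwise $\omega=w(u(g+h))\le6$. If $D=1$, then $A\le4$ by
\eqref{eq:distinct}, and \eqref{eq:close} gives
$10\le 2A-5+6\le9$. If $D=2$, the right side of \eqref{eq:close} is $0$
for $(A,B)=(6,6)$ and $(4,6)$, and it is $5$ for $(6,4)$. Since
$e(v)\ge2$ and $e(r)\le1$, we must have $A=6$ and $e(r)=1$. Then $v'$
and $v''$ are tight, contrary to \eqref{eq:distinct}.
\end{proof}

\begin{claim}\label{claim:cases}
For the gauge which blocks $v$, the rows $v'$ and $v''$ are tight, and
one of the following holds.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item Outside column $k$, each of $v',v''$ has exactly one nonzero
  coordinate, and these have the same value. If $w=\beta$, this value
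  is $2$ or $3$.
\item We have $\delta(v)=\{2g,2g,3g\}$, and neither $\delta(v')$ nor
  $\delta(v'')$ is this multiset.
\end{enumerate}
\end{claim}

\begin{proof}
Let $D=2$. If $r$ and one of $v',v''$ were both tight, their weights
outside column $k$ would total at most $2$. They would differ in at
most one such column, contrary to Claim~\ref{claim:two}. So
\eqref{eq:others} forces $v'$ and $v''$ to be tight. Then $A=4$ by
\eqref{eq:distinct}, and (a) holds.

Let $D=1$. If $A\ge3$, then $c-A$ is $1$ for $\alpha$ and is $2$ or $3$
for $\beta$, so (a) holds. Suppose that $A\le2$. Then \eqref{eq:close}
gives
$$
\omega\ge10-A+B\ge15-2A\ge11 .
$$
If $w=\alpha$, then \eqref{eq:shapes} forces $g=h$ and
$u\delta(v)=\{4,4,4\}$, so $ug=1$. But then $A_g=A_h=A+1$ and $B=A+2$,
so that $D=0$.

Hence $w=\beta$. Since $A_g+A_h=A+B-5$ cannot be $1$, the pair $(A,B)$
is $(2,6)$ or $(2,3)$. In the first case $A_g+A_h=3$, so $g\ne h$ and
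$\omega\le12$, whereas we need $\omega\ge14$. In the second,
$A_g=A_h=0$, so $g=h$ and $ug=3$. Now $u\delta(v)$ has sum $1$ and
weight at least $11$. By \eqref{eq:shapes} it is $\{1,1,4\}$, that is,
$\delta(v)=\{2g,2g,3g\}$. Outside column $k$, the row $r$ has the
single nonzero coordinate $3$, while $v'$ has the nonzero coordinates
$4$ or $2,2$. So $u\delta(v')$ has three terms only if it is
$\{2,2,2\}$. The same applies to $v''$, and (b) holds.
\end{proof}

Alternative (b) holds for at most one candidate. Name the candidates so
that (a) holds for the gauges blocking $v'$ and $v''$. The two rows in
(a) are distinct, so they differ in exactly two columns, by opposite
amounts. Thus $v'$ differs from $v$ in two columns by $\pm\gamma'$, and
$v''$ differs from $v$ in two columns by $\pm\gamma''$, for some
nonzero $\gamma'$ and $\gamma''$.

Suppose that a gauge blocks one candidate, and that another candidate
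differs from it in just two columns, by $\pm\gamma$. The second is
tight, so their weights differ by at least $10$. Hence
$w(u\gamma)+w(-u\gamma)\ge10$, which forces $w=\beta$ and
$u\gamma=\pm1$.

For the gauge blocking $v$, this gives $\gamma'=\pm\gamma''$. For the
gauge blocking $v'$, it gives $w=\beta$ and $u\gamma'=\pm1$, while (a)
gives $u\gamma''=\pm2$. This contradiction proves the theorem.
\end{proof}

\section{The Fundamental Cone}\label{section:cone}

\begin{theorem}\label{theorem:cone}
Let $H$ be a matrix over $\F_q$ with $q\le5$, let $\vp$ be an integer
vector, and let $M\ge1$. The following are equivalent:
\begin{enumerate}
\item $\vp$ is realized in an $M$-cover of $H$.
\item $\vp/M\in\cQ(H)$ and $\vp$ satisfies the parity checks.
\end{enumerate}
Consequently, the pseudo-codewords of $H$ are the integer points of
$\cK(H)$ which satisfy the parity checks.
\end{theorem}

\begin{proof}
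Lemma~\ref{lemma:local} shows that (1) implies (2). Assume (2), and put
$p_{i,0}=M-\sum_{a\ne0}p_{i,a}$. For a check $j$, form the system with
one column for each $i$ with $h_{ji}\ne0$, containing $p_{i,a}$ copies
of $h_{ji}a$ for each $a$. It is balanced and fractionally solvable.
By Theorems~\ref{theorem:known} and~\ref{theorem:five}, it is solvable.
Replace each entry $h_{ji}a$ of a solution by the symbol $a$ from which
it came, and fill in the other coordinates according to $\vp$. This
writes $\vp$ as a sum of $M$ elements of $\iota(C_j)$, and
Lemma~\ref{lemma:local} gives (1). The last assertion follows by
letting $M$ vary.
\end{proof}

For $q=5$ the conditions are explicit. Let $N_j=\{i:h_{ji}\ne0\}$.

\begin{theorem}\label{theorem:explicit}
Let $H$ be a matrix over $\F_5$. Then $\cQ(H)$ consists of the vectors
$\nu\ge0$ such that $\sum_a\nu_{i,a}\le1$ for all $i$ and
\begin{equation}\label{eq:explicit}
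\sum_{i\in N_j}\sum_{a\ne0}\big(w(uh_{ji}a+b_i)-w(b_i)\big)\nu_{i,a}
\ \ge\ c-\sum_{i\in N_j}w(b_i)
\end{equation}
for every check $j$ and every gauge $(w,u,b)$ on the columns $N_j$. The
cone $\cK(H)$ consists of the vectors $\nu\ge0$ which satisfy those
inequalities \eqref{eq:explicit} whose right side is zero.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:facets}, with
$\nu_{i,0}=1-\sum_{a\ne0}\nu_{i,a}$ eliminated. The right side of
\eqref{eq:explicit} is never positive, and an inequality with negative
right side holds for $\nu/M$ when $M$ is large.
\end{proof}

\begin{example}
For the vector of Example~\ref{example:small} and the gauge
$(\beta,1,(1,0,0))$, the left side of \eqref{eq:explicit} is
$-4-6+2+3=-5$ and the right side is zero. So this vector is realized in
no cover. \eexample
\end{example}

\section{Codes over $\Z_4$}\label{section:four}

Over $\Z_4$ we use three subadditive weight functions:
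$$
\begin{array}{c|cccc|ccc}
w&0&1&2&3&t&c&m\\ \hline
\alpha&0&1&2&3&3&3&4\\
\lambda&0&1&2&1&2&2&2\\
\pi&0&1&0&1&3&1&2
\end{array}
$$
A gauge is now a triple $(w,u,b)$ with $u=\pm1$ and $\sum b_i=t$. The
excess is defined with $m$ in place of $5$. It is again an integer on
balanced systems and nonnegative on good rows.

\begin{theorem}\label{theorem:four}
The group $\Z_4$ is normal, and
Proposition~\textup{\ref{prop:facets}} holds for $\Z_4$ with these
gauges. Consequently Theorem~\textup{\ref{theorem:cone}} holds for
matrices over $\Z_4$.
\end{theorem}

\begin{proof}
We follow the four steps taken for $\Z_5$, keeping their notation.

\emph{The inequalities.}
The proof of Proposition~\ref{prop:facets} is unchanged up to
\eqref{eq:minimal}. Suppose that some $Z_i$ is a coset of $\{0,2\}$.
We may then assume that $Z_1=\{0,2\}$, that all free entries are even,
and that good rows have sum $3$. An odd entry outside column $1$
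suffices, so every optimal row has just one odd entry and is tight for
$\pi$.

Otherwise we may take $Z_i=\{0,\dots,z_i\}$ with $z\le2$. If $z\ge1$,
then after a reflection good rows have sum $3$. For $z=2$ every costly
entry suffices, so an optimal row has $\alpha$-weight at most $5$. For
$z=1$, either the outer weight is at most $1$, or the costly entries
are one outer $2$, one outer $3$, or two outer $1$'s. The weight is
then at most $4$. In both cases it is less than $7$, and so equals $3$.
For $z=0$, an optimal row has no nonempty zero-sum set of nonzero
entries. Up to sign, either all optimal rows have types among $3$,
$21$, $111$ and are tight for $\alpha$, or all have types among $2$,
$11$, $33$ and are tight for $\lambda$.

\emph{Tight systems.}
We need only treat balanced systems and $w\in\{\alpha,\lambda\}$. Here
$I_a$ counts the entries with coordinate $a$. For $\alpha$, the numbers
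$n_3=I_3$, $n_{21}=I_2$ and $n_{111}=M-I_3-I_2$ are integers, and only
the value $1$ occurs in two types. For $\lambda$, we have
$I_1+2I_2+I_3=2M$ and $I_1+2I_2+3I_3\equiv2M\pmod4$. So $I_3$ and $I_1$
are even, the $n_T$ are integers, and no value occurs in two types. In
both cases the system is solvable, as in Proposition~\ref{prop:tight}.

\emph{Nearly constant and spread columns.}
In Lemma~\ref{lemma:small}, Hall's theorem now covers all $M\ge3$ when
two columns are spread. It remains to meet the demands when $S$ and $T$
are disjoint and nonempty. If $S=\{1\}$ or $S=\{3\}$, use
\eqref{eq:demand} for $\alpha$. The case $S=\{2\}$ violates
\eqref{eq:demand} for $\pi$. Otherwise, up to sign, $T=\{3\}$ or
$T=\{2\}$.

If $T=\{3\}$, then $I_1\ge M$ and $I_1+2I_2\ge3M$. Give each demand one
$1$; the remaining items contain $M$ disjoint sets with sum $2$. If
$T=\{2\}$, then $I_1+I_3\ge2M$. We can form $M$ pairs $11$ or $33$
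unless equality holds with $I_1$ and $I_3$ odd, and that is excluded by
$I_1+3I_3\equiv2M\pmod4$.

\emph{The minimal counterexample.}
Construct $r$ and three candidates as in Theorem~\ref{theorem:five}.
Each candidate $v$ is blocked by a gauge, with $e(v)\ge2$ if
$w\in\{\alpha,\lambda\}$ and $e(v)\ge1$ if $w=\pi$. With $m$ in place
of $5$, both \eqref{eq:others} and \eqref{eq:close} hold. We have $D=1$
for $\alpha$ and $\pi$, and $D\le2$ for $\lambda$. So the candidates
are again distinct, and \eqref{eq:distinct} holds for $\alpha$ and
$\lambda$.

Suppose that $w=\lambda$ and $D=2$. Then $A=B=2$ and $g=h=2$. Since
$\delta(v)$ has no subset with sum $2$, we get $\omega\le2$. By
\eqref{eq:close}, $e(r)=1$, so $v'$ and $v''$ are tight, contrary to
\eqref{eq:distinct}. Hence $D=1$ in all cases, and $r,v',v''$ are
tight.

If $w=\pi$, then $A=B=1$, so $r,v',v''$ have only even coordinates
outside column $k$, while $v$ does not. Thus $v$ is the only candidate
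whose $\delta$ has an odd term.

If $w\in\{\alpha,\lambda\}$, the weights of $r$ and $v'$ outside column
$k$ total $2c-A-B\le2c-m=2$. So $|\delta(v')|\le2$, and likewise
$|\delta(v'')|\le2$. Also $A<c$ and $A+B\ge m$ give $A\le B$, so
$\omega\ge2m$ by \eqref{eq:close}. For $\alpha$ this implies
$|\delta(v)|\ge3$. For $\lambda$ the only other possibility is
$\delta(v)=\{2,2\}$ with $A=B=1$ and $A_g=A_h=0$. But then $g=h$ is
odd, and $\delta(v)$ does not have sum $g+h$. Thus $v$ is the only
candidate with $|\delta(v)|\ge3$.

Each of these two conclusions holds for at most one candidate, and
there are three candidates. Hence $\Z_4$ is normal. The proof of
Theorem~\ref{theorem:cone} now applies over $\Z_4$ without change.
\end{proof}

\section{The General Case}\label{section:general}

We first show that the cone characterization fails for all $q\ge8$. As
in the examples of \cite{DV1,DV2}, we halve a sum of codewords. Our
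obstructions, however, apply to covers of every degree.

\begin{theorem}\label{theorem:failure}
Let $q\ge8$. Let $H=(1\ 1\ 1)$ if $q$ is even and $H=(1\ 1\ 1\ 1)$ if
$q$ is odd. Then some integer point of $\cK(H)$ satisfies the parity
check and is not a pseudo-codeword.
\end{theorem}

\begin{proof}
Let $q$ be even. Choose $a_1,a_2,a_3$ independent over $\F_2$, and put
$a_4=a_1+a_2+a_3$. Let $\vp$ record one copy of each $a_k$ in each
coordinate. It satisfies the parity check, and it is half the sum of
the vectors $\iota(\vc)$ over the cyclic shifts $\vc$ of the four words
$(a_k,a_k,0)$. No three of the $a_k$, repeated or not, sum to zero. So
these shifts are the only nonzero codewords available, and each uses
its symbol twice. But each symbol occurs three times in $\vp$.

Let $q$ be odd. Choose $t\in\F_q$ with
\begin{equation}\label{eq:generic}
t\notin\{0,\pm1,\pm2,\pm3\},\qquad 2t\ne\pm1,\qquad 3t\ne-1 .
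\end{equation}
At most ten values are excluded, and for $q=9$ any $t\notin\F_3$ will
do. Consider the three codewords
$$
(t,\,t,\,0,\,-2t),\qquad (t+1,\,t+1,\,-2,\,-2t),\qquad (1,\,1,\,-2,\,0),
$$
together with the cyclic shifts of their first three coordinates. Let
$\vp$ be half the sum of the nine vectors $\iota(\vc)$. Then $\vp$
records the multiset $\{t,t+1,1,-2\}$ in each of the first three
coordinates, and three copies of $-2t$ in the fourth. It lies in
$\cK(H)$, and it satisfies the parity check because $2\vp$ does.

Suppose that $\vp$ is a sum of elements of $\iota(C_1)$. In each word
used, the first three coordinates sum to $0$ or $2t$. If exactly one of
them is $t+1$, their sum is one of
$$
t,\quad t\pm1,\quad t+2,\quad t\pm3,\quad 2t\pm1,\quad 2t+2,\quad 3t+1,
$$
and none of these is $0$ or $2t$, by \eqref{eq:generic}. The symbol
$t+1$ occurs three times in the first three coordinates, so one word
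contains all three occurrences. By \eqref{eq:generic}, this word ends
in $0$ and the characteristic is $3$. Then $-2=1$, $-2t=t$, and $1,t$
are independent over $\F_3$. Each of the three words ending in $t$
therefore needs two $t$'s in its first three coordinates. Only three
are available, which is a contradiction.
\end{proof}

\begin{corollary}
For $q\ne7$, the cone characterization holds for all matrices over
$\F_q$ if and only if $q\le5$.
\end{corollary}

A weaker statement holds over every field. For a single matrix it
follows from finite generation of the cone. The point is that the
multiplier does not depend on the matrix, or on the lengths of its
checks.

\begin{theorem}\label{theorem:multiple}
For every $q$ there is an integer $N\ge1$ such that $N\vp$ is a
pseudo-codeword for every matrix $H$ over $\F_q$ and every integer
point $\vp$ of $\cK(H)$.
\end{theorem}

\begin{proof}
We may add zero words freely, so Lemma~\ref{lemma:local} lets us treat
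one check at a time. Coordinates outside its support impose no
condition, and after scaling we may assume that all its coefficients
are $1$.

Let $\cT$ be the set of minimal nonempty zero-sum multisets of nonzero
elements of $\F_q$, and let $\tau=|\cT|$. Each of them has at most $q$
elements. Every codeword splits into codewords with disjoint supports
and with types in $\cT$. Hence \eqref{eq:types}, with $x=\vp$ and
$T\in\cT$, has a nonnegative solution. Choose a vertex of the polytope
of such solutions, and discard the types with $n_T=0$.

For each remaining $T$, the left sides of the inequalities in
\eqref{eq:types} sum over $i$ to $|T|n_T$. So at most $q$ of them hold
with equality. The nonzero coordinates of the vertex therefore solve a
nonsingular square system, made of equations from \eqref{eq:types} and
at most $q\tau$ of its inequalities taken as equations.

Expand the determinant along these last rows, each of which has
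$\ell^1$-norm at most $q$. Then expand along the remaining columns
$n_T$, of which there are at most $\tau$, each now of $\ell^1$-norm at
most $q$. The minors left over are $0$ or $\pm1$, since each
$y_{i,a,T}$ occurs once in each of the two families of equations. The
determinant is thus at most $q^{(q+1)\tau}$ in absolute value. For
$N=(q^{(q+1)\tau})!$, multiplying the vertex by $N$ gives an integer
solution for $N\vp$, and Lemma~\ref{lemma:koenig} completes the proof.
\end{proof}

\begin{remark}
The field $\F_7$ is the only finite field for which the cone
characterization remains undecided, and $\Z_7$ is the only group left
in \cite[Conjecture~5.5]{DV2}. The splitting construction in
Theorem~\ref{theorem:five} is available for every group. To use it for
$\Z_7$, one would first need the complete list of facets, for which
\cite{RH} gives a conjecture, and an analogue of
Proposition~\ref{prop:tight}.
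\end{remark}

\end{document}
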